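\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\mldeg}{\mathrm{mldeg}}
\newcommand{\ml}{\mathrm{ml}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title[The ML Degree of Large Hierarchical Models]{The Maximum Likelihood Degree of Large Hierarchical Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate the maximum likelihood (ML) degree of every hierarchical log-linear model with a bounded number of states per variable, under every scaling. For a model with $n$ variables and $d$ parameters, the ML degree and the degree of the toric variety agree up to a factor $n^{O(d)}$, and an explicit formula gives both to this accuracy. The order of the error is optimal. It follows that almost all discrete graphical models have ML degree $d^{(1/2+o(1))d}$. The proof combines a degeneration of the likelihood equations with the polynomial Freiman--Ruzsa theorem. We also find the exact growth exponent for the binary model with all interactions up to a fixed order. In particular, the Ising model on the complete graph has ML degree $n^{(3/4+o(1))n^2}$.
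\end{abstract}

\maketitle

\section{Introduction}

Fitting a statistical model by maximum likelihood means solving a system of critical equations. For an algebraic model, the number of complex solutions is an invariant called the maximum likelihood degree \cite{CHKS06,HKS05}. We determine how this number grows for hierarchical log-linear models. These are the standard models for contingency tables, and they include all discrete undirected graphical models \cite{Lau96}.

Consider $n\ge2$ random variables, where variable $v$ has $r_v\ge2$ states. The joint state space $\Omega$ has $N=r_1\cdots r_n$ elements. Let $\Delta$ be a simplicial complex with vertex set $\{1,\dots,n\}$; the empty set counts as a face. Let $X_\Delta\subset\bC^\Omega$ be spanned by the functions that depend only on the variables in one face. The \emph{hierarchical model} of $\Delta$ consists of the distributions whose logarithm lies in $X_\Delta$. It is a \emph{graphical model} if $\Delta$ is the complex of cliques of a graph. Its Zariski closure is a toric variety $V\subset\bP^{N-1}$. Multiplying coordinatewise by a \emph{scaling} $c\in(\bC^*)^\Omega$ gives the scaled toric variety $V^c$.

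\begin{definition}
The \emph{ML degree} $\mldeg(V^c)$ is the number of critical points of $\prod_x p_x^{u_x}/(\sum_x p_x)^{\sum_x u_x}$, for generic data $u$, on the part of $V^c$ where all $p_x$ and $\sum_xp_x$ are nonzero.
\end{definition}

One always has $\mldeg(V^c)\le\deg(V)$. Am\'endola et al.\ proved that the inequality is strict exactly when the principal $A$-determinant vanishes at $c$ \cite[Corollary 8, Theorem 13]{ABB19}. Their study of hierarchical models in \cite[Section 7]{ABB19} leaves open how large the drop is. It can be total, since unscaled decomposable models have ML degree one \cite{GMS06}.

The ML degree is a signed Euler characteristic \cite{Huh13}, whose dependence on $c$ is studied in \cite{TW24}. Exact answers are known for special families, such as scaled two-way independence models \cite{CHKO24}, scaled $\bP^1\times\bP^1\times\bP^n$ \cite{HKNR26}, and Lawrence lifts of certain matrices \cite{BM23}. The closest general result is the theorem of Am\'endola, Oldekop and Wiesmann that the ML degree of a toric model is at least that of any face of its polytope \cite{AOW25}. We know of no earlier estimate that applies to all hierarchical models.

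Our estimate uses only the number $d=\dim V+1$ of parameters and the number $d_v$ of parameters that involve variable $v$:
\[
d=\sum_{\sigma\in\Delta}\prod_{w\in\sigma}(r_w-1),\qquad
d_v=\sum_{v\in\sigma\in\Delta}\prod_{w\in\sigma}(r_w-1).
\]
Set
\[
D(\Delta)=\prod_{v=1}^n r_v^{\,r_vd_v/(2r_v-2)},\qquad E(\Delta)=\frac{d^{d/2}}{D(\Delta)}.
\]

\begin{theorem}[Main result]\label{thm:main}
For each $r\geq 2$ there is a constant $C$ such that every hierarchical model with at most $r$ states per variable satisfies, for every scaling $c$,
\[
n^{-Cd}\,E(\Delta)\ \le\ \mldeg(V^c)\ \le\ \deg(V)\ \le\ (Cn)^{d/2}\,E(\Delta).
\]
\end{theorem}

Thus the drop is at most polynomial in $n$ per parameter, whereas the degree can be exponential in $n$ per parameter. Whenever $\deg(V)^{1/d}$ grows faster than every power of $n$, we get $\mldeg(V^c)=\deg(V)^{1-o(1)}$ for all $c$ at once. This is the case for almost all graphical models (Corollary~\ref{cor:random}).

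The lower bound in Theorem~\ref{thm:main} is empty when $E(\Delta)\le n^{Cd}$, as happens for models with only low-order interactions. For the basic binary models of fixed order we prove a sharper result. Logarithms are natural unless a base is shown.

\begin{theorem}\label{thm:order}
Fix $k\ge2$, and let $V$ be the model of $n$ binary variables whose faces are all sets of size at most $k$. Uniformly in $c$, both $\log\mldeg(V^c)$ and $\log\deg(V)$ equal
\[
\frac{k+1}{2}\binom nk\log n+O(n^k\log\log n).
\]
\end{theorem}

The case $k=2$ is the Ising model on the complete graph with external fields, also known as the Boltzmann machine. Its ML degree is $n^{(3/4+o(1))n^2}$.

\begin{example}[Binary variables]
If all $r_v=2$, then $d$ is the number of faces and
\[
\log_2E(\Delta)=\tfrac12\,d\log_2d-\sum_{\sigma\in\Delta}|\sigma| .
\]
The sum counts the edges of the cube $\{0,1\}^n$ with both ends in $\Delta$. So $\log_2E(\Delta)$ is the slack of $\Delta$ in the edge-isoperimetric inequality. For the $4$-cycle, $E(\Delta)=3^9/2^{12}\approx4.8$, the ML degree is $13$, and the degree is $64$ \cite{GMS06}. For $n$ independent variables, $d=n+1$, the ML degree is $1$, and the degree is $n!$. Hence the ratio $n^{O(d)}$ in Theorem~\ref{thm:main} cannot be improved to $n^{o(d)}$.
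\end{example}

Section~\ref{sec:prelim} sets up the likelihood equations and states the results that we quote. Section~\ref{sec:main} reduces Theorem~\ref{thm:main} to a statement about subsets of finite abelian groups, which is proved in Section~\ref{sec:split}. Section~\ref{sec:graph} treats graphical and pairwise models, and Section~\ref{sec:order} proves Theorem~\ref{thm:order}.

\section{Preliminaries}\label{sec:prelim}

Our induction needs a version of the ML degree in which part of the scaling is generic. We define it here and then describe hierarchical models by characters.

\subsection{Likelihood equations}

Let $\Omega$ be any finite set. A subspace $X\subset\bC^\Omega$ is \emph{rational} if it is spanned by $X\cap\bZ^\Omega$. An \emph{integral basis} of $X$ is a basis $g_1,\dots,g_d$ of this lattice. Write $\theta^{g(x)}=\prod_i\theta_i^{g_i(x)}$. Then $\theta\mapsto(\theta^{g(x)})_x$ identifies $(\bC^*)^d$ with the torus $T_X=\exp(X)$. For $c\in(\bC^*)^\Omega$, let $\ml(X,c)$ be the number of solutions $\theta\in(\bC^*)^d$ of
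\begin{equation}\label{eq:lik}
\sum_{x\in\Omega}g_i(x)\,c_x\,\theta^{g(x)}=b_i\qquad(i=1,\dots,d)
\end{equation}
for generic $b\in\bC^d$. This number does not depend on the integral basis, and it is $1$ if $X=0$. For $X=X_\Delta$ the system is, up to normalization, the system of likelihood equations \cite[Section 2.2]{ABB19}. Hence $\ml(X_\Delta,c)=\mldeg(V^c)$.

Call a solution \emph{regular} if the Jacobian is invertible there. For generic $b$ all solutions are regular, and regular solutions persist under small changes of the coefficients. Therefore, for any $b$, there are at most $\ml(X,c)$ regular solutions. Likewise, if $Y\supset X$ is rational, the function $y\mapsto\ml(X,cy)$ on $T_Y$ attains its maximum on a dense Zariski open set.

For an algebraic number $z$, let $\|z\|$ be the geometric mean of the absolute values of its conjugates. This is multiplicative, and $\|z\|\ge1$ for a nonzero algebraic integer $z$.

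\begin{definition}
For rational subspaces $X\subset Y\subset\bC^\Omega$, put
\[
m(X,Y)=\min_{c\in(\bC^*)^\Omega}\ \max_{y\in T_Y}\ \ml(X,cy).
\]
If $g$ is a basis of $X$ with algebraic values, and $M$ is the matrix expressing $g$ in an integral basis, put $\mu(g,Y)=\|\det M\|\cdot m(X,Y)$.
\end{definition}

Enlarging $Y$ cannot decrease $m(X,Y)$. Multiplying $c$ by an element of $T_X$ only translates $\theta$, so
\begin{equation}\label{eq:min}
m(X_\Delta,X_\Delta)=\min_c\mldeg(V^c).
\end{equation}

\subsection{Hierarchical models and characters}

Identify the states of variable $v$ with a group $G_v$ of order $r_v$ that is a product of cyclic groups of prime order. Then $\Omega=G=\prod_vG_v$ has squarefree exponent. We write its character group $\widehat G$ additively.

The space $X_\Delta$ has two natural bases. The first consists of the products $\prod_{v\in\sigma}\mathbf 1[x_v=s_v]$ with $\sigma\in\Delta$ and all $s_v\ne0$. It is integral, because its values at the states whose support is a face form a unitriangular matrix. The second is
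\[
S_\Delta=\bigl\{\chi\in\widehat G:\ \{v:\chi_v\ne0\}\in\Delta\bigr\}.
\]
The matrix $M$ expressing the second basis in the first is block triangular. Its diagonal blocks are $\bigotimes_{v\in\sigma}M_v$ for $\sigma\in\Delta$, where $M_v=(\chi(s)-1)$ is indexed by nonzero $\chi\in\widehat G_v$ and nonzero $s\in G_v$. Subtracting the trivial character from the others shows that $\det M_v$ is the determinant of the character table of $G_v$. All its conjugates have absolute value $r_v^{r_v/2}$. Hence
\begin{equation}\label{eq:det}
|\det M|=\|\det M\|=D(\Delta).
\end{equation}

\subsection{Volumes and sumsets}

We quote three theorems. The last is the polynomial Freiman--Ruzsa theorem of Gowers, Green, Manners and Tao.

\begin{theorem}[{\cite{BF88,CP88}}]\label{thm:vol}
There is an absolute constant $C_0$ such that, for any $N\ge d$ vectors $a_i$ in the unit ball of $\mathbb R^d$, the convex hull of the $\pm a_i$ has volume at most $\bigl(C_0\sqrt{\log(1+N/d)}/d\bigr)^d$.
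\end{theorem}

\begin{theorem}[{Balog--Szemer\'edi--Gowers, \cite[Section 2.5]{TV06}}]\label{thm:bsg}
Let $Z$ be a nonempty finite subset of an abelian group and let $K\ge2$. If $a-b=a'-b'$ has at least $|Z|^3/K$ solutions in $Z$, then some $Z'\subset Z$ has $|Z'|\ge K^{-O(1)}|Z|$ and $|Z'+Z'|\le K^{O(1)}|Z'|$.
\end{theorem}

\begin{theorem}[{\cite{GGMT25}, \cite[Theorem 1.1]{GGMT24}}]\label{thm:pfr}
Let $Z'$ be a nonempty finite subset of an $\bF_p$-vector space with $|Z'+Z'|\le K|Z'|$. Then $Z'$ is covered by $(2K)^{O(p^3)}$ cosets of a subgroup of size at most $|Z'|$.
\end{theorem}

\section{ML degree and degree}\label{sec:main}

This section proves Theorem~\ref{thm:main}, apart from one combinatorial estimate.

\subsection{Degenerating the likelihood equations}

The following lemma refines the monotonicity theorem of \cite{AOW25}, which concerns only the lowest level set. Degenerations of this kind go back to \cite{GR14,ABF23}; see \cite{BDH24} for the toric case.

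Let $\omega\in\bZ^\Omega$ take the values $\omega_1<\dots<\omega_s$, on level sets $\Omega_1,\dots,\Omega_s$. A basis $g$ of $X$ is \emph{adapted} to $\omega$ if it is divided into possibly empty blocks $g^{(1)},\dots,g^{(s)}$ such that the functions in $g^{(t)}$ vanish on $\Omega_1\cup\dots\cup\Omega_{t-1}$ and are linearly independent on $\Omega_t$. In that case the blocks from $t$ onward span the space of all functions in $X$ that vanish on $\Omega_1\cup\dots\cup\Omega_{t-1}$. These spaces form a flag of rational subspaces. So the restriction of $g^{(t)}$ to $\Omega_t$ has rational span. Also, an adapted integral basis always exists.

\begin{lemma}\label{lem:degen}
Let $X\subset Y$ be rational, let $\omega\in Y\cap\bZ^\Omega$, and let $g$ be an adapted basis of $X$ with algebraic values. Then
\[
\mu(g,Y)\ \ge\ \prod_{t=1}^s\mu\bigl(g^{(t)}|_{\Omega_t},\,Y|_{\Omega_t}\bigr).
\]
\end{lemma}

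\begin{proof}
Two adapted bases differ by a block triangular matrix, which multiplies both sides by the same factor. So we may take $g$ integral, and then the left side is $m(X,Y)$. Call the factors on the right $\mu_t$. We may assume they are all positive.

Fix $c$ and a generic $y\in T_Y$. Consider \eqref{eq:lik} with scaling $c_xy_x\varepsilon^{\omega(x)}$ and with right side $\varepsilon^{\omega_t}b_i$ for $i$ in block $t$. Divide the equations of block $t$ by $\varepsilon^{\omega_t}$. They are then polynomial in $\varepsilon$, and at $\varepsilon=0$ they read
\begin{equation}\label{eq:limit}
\sum_{x\in\Omega_t}g_i(x)\,c_xy_x\,\theta^{g(x)}=b_i\qquad(i\text{ in block }t).
\end{equation}
These equations involve only the unknowns of blocks $1,\dots,t$.

If the unknowns of the earlier blocks are fixed, they combine with $y$ into a point $y'$ of the torus of $Y|_{\Omega_t}$. Then \eqref{eq:limit} is the system \eqref{eq:lik} for the span of $g^{(t)}|_{\Omega_t}$ with scaling $cy'$, pulled back by an isogeny. The degree of the isogeny is the determinant factor in $\mu_t$. So for generic $y'$ and a generic right side there are at least $\mu_t$ solutions.

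Restriction maps $T_Y$ onto the torus of $Y|_{\Omega_t}$, and $y$ is generic. Hence $y'$ is generic for all values of the earlier unknowns outside a proper closed subset. For generic $b$ the solutions of the earlier equations avoid this subset, because its image has smaller dimension. By induction on $t$, the whole system \eqref{eq:limit} has at least $\prod_t\mu_t$ solutions for generic $b$. They are regular, so they persist for small $\varepsilon\ne0$. Since $y\varepsilon^\omega\in T_Y$, the lemma follows.
\end{proof}

\begin{corollary}\label{cor:one}
If $Y$ separates the points of $\Omega$ and the values of $g$ are algebraic integers, then $\mu(g,Y)\ge m(X,Y)\ge1$.
\end{corollary}

\begin{proof}
The coordinates of $g$ in an integral basis are algebraic integers, which gives the first inequality. For the second, apply Lemma~\ref{lem:degen} to an injective $\omega$ and an adapted integral basis. Each level set is a point, so each factor is a positive integer.
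\end{proof}

\subsection{Splitting trees}

Let $B$ be a finite abelian group of squarefree exponent. Call $Y\subset B$ \emph{admissible} if it generates $B$ and contains $0$ and all multiples of its elements. The set $S_\Delta$ is admissible. So is the image $\overline Y$ of an admissible set $Y$ in a quotient group.

\begin{definition}
Let $S\subset B$, and let $\chi\in Y$ have prime order $p$. \emph{Splitting $S$ along $\chi$} produces the \emph{children} $S_1\supset\dots\supset S_p$, where $S_t\subset B/\gen\chi$ is the set of cosets that contain at least $t$ elements of $S$. The \emph{gain} of the split is
\[
\frac{\log p}{p-1}\sum_{A\in B/\gen\chi}\binom{|S\cap A|}{2}.
\]
A \emph{splitting tree} arises by splitting $S$, splitting children along elements of $\overline Y$, and so on. Each node may use its own element or be left unsplit. We write $\Gamma(S,Y)$ for the largest total gain of a splitting tree.
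\end{definition}

Note that $\sum_t|S_t|=|S|$. If $T\subset S$, then $T_t\subset S_t$, and hence $0\le\Gamma(T,Y)\le\Gamma(S,Y)$.

When $B=\widehat G$, an admissible set $Y$ is stable under Galois conjugation. Its span is therefore rational, and it separates the points of $G$.

\begin{proposition}\label{prop:gain}
Let $Y\subset\widehat G$ be admissible, and let $S\subset Y$ have rational span. Then $\log\mu(S,\spn Y)\ge\Gamma(S,Y)$.
\end{proposition}

\begin{proof}
We use induction on $|G|$. Corollary~\ref{cor:one} handles the tree with no splits. Suppose the first split is along $\chi$, of order $p$. Let $G_0=\ker\chi$, choose $a\notin G_0$, and put $\zeta=\chi(a)$. For $1\le t\le p$ let $\Omega_t=(t-1)a+G_0$. The function $\omega$ that equals $t$ on $\Omega_t$ lies in the span of the characters in $\gen\chi\subset Y$.

Suppose a coset of $\gen\chi$ meets $S$ in the characters $\psi_i=\psi+k_i\chi$, for $i=1,\dots,j$. Define functions $h_1,\dots,h_j$ by the Vandermonde system
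\[
\psi_i(x)=\sum_{t=1}^j\zeta^{k_i(t-1)}h_t(x).
\]
On $\Omega_t$ we have $\psi_i=\zeta^{k_i(t-1)}\psi$. So $h_t$ vanishes on $\Omega_1,\dots,\Omega_{t-1}$ and equals $\psi$ on $\Omega_t$. Doing this for every coset gives an adapted basis $h$ of $\spn S$.

A difference of two distinct $p$th roots of unity has $\|\cdot\|=p^{1/(p-1)}$. By the Vandermonde formula, $\log\mu(S,\spn Y)$ is $\log\mu(h,\spn Y)$ plus the gain of the split. After translating $\Omega_t$ to $G_0$, block $t$ of $h$ restricts to the characters $S_t\subset\widehat{G_0}=\widehat G/\gen\chi$, up to roots of unity. The space $\spn Y$ restricts to $\spn\overline Y$. Now apply Lemma~\ref{lem:degen} and the induction hypothesis.
\end{proof}

\begin{example}
For binary variables, splitting $S_\Delta$ along the $v$th unit vector produces the deletion and the link of $v$. Using only unit vectors gives total gain $\log D(\Delta)$, and by \eqref{eq:det} this proves only $\mldeg(V^c)\ge1$. Any improvement must use larger faces.
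\end{example}

\subsection{Proof of the main result}

The next theorem is proved in Section~\ref{sec:split}.

\begin{theorem}\label{thm:split}
Let $B$ have squarefree exponent with all prime factors at most $r$, and let $|B|\le2^L$ with $L\ge2$. If $Y\subset B$ is admissible and $S\subset Y$, then
\[
\Gamma(S,Y)\ \ge\ \tfrac12|S|\log|S|-O_r(|S|\log L).
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $S=Y=S_\Delta$ and $L=\log_2N\le n\log_2r$. By \eqref{eq:min}, \eqref{eq:det}, Proposition~\ref{prop:gain} and Theorem~\ref{thm:split},
\[
D(\Delta)\cdot\mldeg(V^c)\ \ge\ \mu(S_\Delta,X_\Delta)\ \ge\ d^{d/2}L^{-O_r(d)}.
\]
This is the first inequality. The second is \cite[Corollary 8]{ABB19}.

For the third, let $g$ be the integral basis of products of indicators, which contains the constant $1$. The degree of $V$ is the normalized volume of its polytope. Equivalently, it is $d!$ times the volume of the convex hull of $0$ and the vectors $g(x)\in\bZ^d$. Change to a real basis of $X_\Delta$ that is orthonormal for the uniform distribution. This basis differs from $S_\Delta$ by a unitary matrix. So the change multiplies volumes by $D(\Delta)$ and turns each $g(x)$ into a vector of length $\sqrt d$. Theorem~\ref{thm:vol} and $d!\le d^d$ give
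\[
D(\Delta)\deg(V)\le\bigl(C_0^2\log(1+N)\bigr)^{d/2}d^{d/2}.\qedhere
\]
\end{proof}

\section{Splitting Subsets of Abelian Groups}\label{sec:split}

Here we prove Theorem~\ref{thm:split}. All implied constants depend only on $r$. Fix a prime $p$ and write $B=P\oplus Q$, where $P$ is an $\bF_p$-vector space and $p\nmid|Q|$. Put $Z=Y\cap P$. The $P$-component of an element is one of its multiples. Hence $Z$ generates $P$, and $Y\subset Z\times Q$.

\subsection{Dense sets}

We begin with sets that are dense in a union of cosets. Repeated splitting drives their densities toward $0$ and $1$. This is the mechanism of Ar{\i}kan's channel polarization \cite{Ari09}.

\begin{lemma}\label{lem:dense}
Let $H\subset P$ be a subgroup with $|H|\le M|Y\cap H|$, where $M\ge2$. Let $U\subset B$ be a union of cosets of $H$, and let $\emptyset\ne T\subset U$. Then $T$ has a splitting tree that uses only elements of order $p$ and has total gain at least
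\[
\tfrac12|T|\log|H|-O\bigl(|T|\log(M|U|/|T|)\bigr).
\]
\end{lemma}

\begin{proof}
We use twice that, for any set $A$, the function $z\mapsto|(A+z)\setminus A|$ is subadditive.

\emph{First stage.} Start with $H_1=0$, and throughout write $A=(Y\cap H)+H_1$. As long as some $\chi\in Y\cap H$ has $|A+\gen\chi|>\frac65|A|$, replace $H_1$ by $H_1+\gen\chi$. Since $A\subset H$, this stops after $O(\log M)$ steps, so $|H_1|\le M^{O(1)}$.

At the end, $|(A+a)\setminus A|\le|A|/5$ for every $a\in A$. If $z$ is a sum of four elements of $A$, then $A+z$ meets $A$, so $z\in A-A=A+A$. Thus $H_2=A+A$ is a subgroup. It satisfies $H_1\subset H_2\subset H$ and
\begin{equation}\label{eq:H2}
|H_2/H_1|\ge M^{-O(1)}|H|.
\end{equation}
Split $T$, and then all of its descendants, along the chosen generators of $H_1$ in turn. This gives $|H_1|$ subsets of $U/H_1$ of total size $|T|$. We discard the gain of this stage.

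\emph{Second stage.} We continue until $H_2$ has been divided out. Consider a node $T'\subset U/H'$ with $H_1\subset H'\subsetneq H_2$. Let $W=H_2/H'$ and $w=|W|$. Let $\alpha_i$ be the density of $T'$ in the $i$th coset of $W$ in $U/H'$. With $h(\alpha)=-\alpha\log\alpha-(1-\alpha)\log(1-\alpha)$, put
\[
\Psi(T')=w\sum_ih(\alpha_i),\qquad \nu=w\sum_i\alpha_i(1-\alpha_i).
\]
The average of $|(T'+z)\setminus T'|$ over $z\in W$ is $\nu$. Every $z\in W$ is a sum of two elements of the image of $Y\cap H$. So this image contains some $\chi\ne0$ with $|(T'+\chi)\setminus T'|\ge\nu/2$. We split $T'$ along $\chi$.

Let $b$ be the number of cosets of $\gen\chi$ that meet $T'$ without being contained in it. Then $\nu\le2pb$. Each coset contained in $T'$ contributes $\frac p2\log p$ to the gain. Hence the gain is at least
\begin{equation}\label{eq:nodegain}
\tfrac12\bigl(|T'|-pb\bigr)\log p.
\end{equation}

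We bound $b$ by the decrease of $\Psi$. Over the $i$th coset of $W$, the children have densities $\alpha_{i1}\ge\dots\ge\alpha_{ip}$ with mean $\alpha_i$. This coset contributes $b_i=\frac wp(\alpha_{i1}-\alpha_{ip})$ to $b$. Every $x$ between $\alpha_i$ and $\alpha_{it}$ has $x\le p\alpha_i$ and $1-x\le p(1-\alpha_i)$. Since $h''(x)=-1/(x(1-x))$, Taylor's theorem gives, for $0<\alpha_i<1$,
\[
w\,h(\alpha_i)-\frac wp\sum_th(\alpha_{it})
\ \ge\ \frac wp\cdot\frac{\sum_t(\alpha_{it}-\alpha_i)^2}{2p^2\alpha_i(1-\alpha_i)}
\ \ge\ \frac{b_i^2}{4p\,w\,\alpha_i(1-\alpha_i)}.
\]
If $\alpha_i$ is $0$ or $1$, then the left side and $b_i$ both vanish. For $b>0$, the Cauchy--Schwarz inequality now yields
\[
\Psi(T')-\sum_t\Psi(T'_t)\ \ge\ \frac{b^2}{4p\nu}\ \ge\ \frac b{8p^2}.
\]
For $b=0$ the left side is $0$.

By concavity of $h$, the sum of $\Psi$ over the nodes at the start of this stage is at most $|U|\,h(|T|/|U|)\le|T|\log(e|U|/|T|)$. So the sum of $b$ over all nodes of the stage is $O(|T|\log(e|U|/|T|))$. There are $\log_p|H_2/H_1|$ levels, and the sets on each level have total size $|T|$. Summing \eqref{eq:nodegain} and using \eqref{eq:H2} proves the lemma.
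\end{proof}

\subsection{Arbitrary sets}

For a general set, either some split merges very few elements, or $Z$ has additive structure and Lemma~\ref{lem:dense} applies to most of the merged elements.

\begin{proof}[Proof of Theorem~\ref{thm:split}]
We use induction on the number of primes dividing $|B|$. This number is at most $r$, so the constants may grow at each step. The cases $B=0$ and $S=\emptyset$ are trivial. Choose $p$ with $P\ne0$, and assume the theorem for $Q$.

\emph{Step 1: completing a tree.} In the situation of Lemma~\ref{lem:dense}, suppose also that $T\subset Y$. We claim that
\begin{equation}\label{eq:complete}
\Gamma(T,Y)\ \ge\ \tfrac12|T|\log\frac{|T||H|}{|Z|}-O\Bigl(|T|\log\frac{LM|U|}{|T|}\Bigr).
\end{equation}
Extend the tree of the lemma by splits of order $p$ until $P$ is divided out at every leaf. Applied to a set $F\times Q$, such a split gives sets $F_t\times Q$ with $\sum_t|F_t|=|F|$. Since $T\subset Z\times Q$, at most $|Z|$ leaves are nonempty. They lie in the image of $Y$ in $Q$ and have total size $|T|$. By the induction hypothesis and convexity of $x\log x$, splitting them gains a further $\frac12|T|\log(|T|/|Z|)-O(|T|\log L)$. This proves \eqref{eq:complete}. The same argument applies in any quotient of $B$ by a subgroup of $P$.

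\emph{Step 2: one good split.} For $\chi\in Z\setminus\{0\}$, let $\kappa(\chi)=|S|-|S_1|=\sum_{t\ge2}|S_t|$. We claim that some $\chi$ satisfies
\begin{equation}\label{eq:good}
\sum_{t\ge2}\Gamma(S_t,\overline Y)\ \ge\ \kappa(\chi)\Bigl(\tfrac12\log|S|-O(\log L)\Bigr)-\frac{|S|}L.
\end{equation}
If some $\chi$ has $\kappa(\chi)\le|S|/L^2$, then the right side is negative, because $\log|S|\le L$. So assume that
\begin{equation}\label{eq:popular}
\kappa(\chi)>|S|/L^2\qquad\text{for all }\chi\in Z\setminus\{0\}.
\end{equation}

The number $\kappa(\chi)$ is at most the number of ordered pairs in $S$ whose difference generates $\gen\chi$. Each pair is counted for at most $p-1$ elements $\chi$. Put $K=pL^2$. Including the diagonal, at least $|Z||S|/K$ ordered pairs in $S$ have their difference in $Z$. Each such pair lies in one coset of $P$. So for some coset, the part of $S$ in it projects bijectively to a nonempty set $F\subset Z$ with at least $|Z||F|/K$ such pairs. This forces $|F|\ge|Z|/K$. Hence at least $|Z|^2/K^2$ ordered pairs in $Z$ have their difference in $Z$. By the Cauchy--Schwarz inequality, $a-b=a'-b'$ has at least $|Z|^3/K^4$ solutions in $Z$.

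Theorems~\ref{thm:bsg} and~\ref{thm:pfr} give a subgroup of $P$ of size at most $|Z|$ with a coset that contains at least $L^{-O(1)}|Z|$ elements of $Z$. Let $H$ be generated by this coset and one nonzero element of $Z$. Then $|H|\le p^2|Z|$, and for some $2\le M\le L^{O(1)}$ we have
\begin{equation}\label{eq:H}
|Z\cap H|\ge2,\qquad |H|\le M|Z\cap H|,\qquad |Z|\le M|H|.
\end{equation}

Put $\beta=1/(4pML^2)$. Call a coset of $H$ in $B$ \emph{heavy} if it contains at least $\beta|H|$ elements of $S$, and \emph{light} otherwise. For nonzero $\chi\in Z\cap H$, write $\kappa(\chi)=\kappa'+\kappa''$, where $\kappa'$ comes from the light cosets and $\kappa''$ from the heavy ones. At most $\beta|H||S|$ ordered pairs in $S$ lie in a common light coset. So the sum of $\kappa'$ over all these $\chi$ is at most $p\beta|H||S|$. There are at least $|H|/(2M)$ choices of $\chi$. By averaging and \eqref{eq:popular}, one of them satisfies
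\begin{equation}\label{eq:heavy}
\kappa'\ \le\ \frac{|S|}{2L^2}\ \le\ \kappa''.
\end{equation}

Split along this $\chi$. Let $U\subset B/\gen\chi$ be the image of the union of the heavy cosets, so that $|U|\le|S|/\beta$. Put $T_t=S_t\cap U$. Then $\sum_{t\ge2}|T_t|=\kappa''$. By \eqref{eq:H}, the subgroup $\overline H=H/\gen\chi$ satisfies $|\overline H|\le M|\overline Y\cap\overline H|$ and $|\overline Z|\le pM|\overline H|$. For nonempty $T_t$, inequality \eqref{eq:complete} therefore gives
\[
\Gamma(S_t,\overline Y)\ \ge\ \Gamma(T_t,\overline Y)\ \ge\ \tfrac12|T_t|\log|S|-O\Bigl(|T_t|\log\frac{L|S|}{|T_t|}\Bigr).
\]
Sum over $t\ge2$. By concavity and \eqref{eq:heavy}, the errors add up to
\[
O\bigl(\kappa''\log(pL|S|/\kappa'')\bigr)=O(\kappa''\log L).
\]
Since $\kappa'\log|S|\le|S|/L$, this proves \eqref{eq:good}.

\emph{Step 3: iteration.} Apply Step 2 to $S$, then to its first child $S_1$, then to the first child of $S_1$, and so on. After $j\le L$ splits, $P$ has been divided out. Let $|S|=s_0\ge s_1\ge\dots\ge s_j\ge1$ be the sizes of these sets. Use \eqref{eq:good} at each split, and the induction hypothesis for the last set. This gives
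\[
\Gamma(S,Y)\ \ge\ \tfrac12\Bigl(\sum_{i<j}(s_i-s_{i+1})\log s_i+s_j\log s_j\Bigr)-O(|S|\log L).
\]
The expression in parentheses is at least $\log(|S|!)\ge|S|\log|S|-|S|$.
\end{proof}

\section{Graphical and Pairwise Models}\label{sec:graph}

We now evaluate the main theorem on large families, and then give a separate bound for models with only two-way interactions.

\subsection{Models with many parameters}

If all faces of $\Delta$ have size at most $k$, then $\sum_vd_v\le kd$. Theorem~\ref{thm:main} then gives
\begin{equation}\label{eq:simple}
\log\mldeg(V^c)=\tfrac12\,d\log d+O_r\bigl(d(k+\log n)\bigr),
\end{equation}
and the same estimate for $\log\deg(V)$.

\begin{corollary}\label{cor:random}
Fix $r$. For all but a fraction $o(1)$ of the graphs on $n$ vertices, every graphical model on the graph with at most $r$ states per variable satisfies
\[
\mldeg(V^c)=d^{(1/2+o(1))d}=\deg(V)^{1-o(1)}\qquad\text{for all }c.
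\]
\end{corollary}

\begin{proof}
With probability tending to one, all cliques of a uniformly random graph have size $O(\log n)$. For each fixed $j$, with probability tending to one, there are at least $n^{j-1}$ cliques of size $j$. These are standard first and second moment estimates. Since $d$ is at least the number of cliques, $k+\log n=o(\log d)$ in \eqref{eq:simple}.
\end{proof}

In \cite[Section 8]{ABB19}, estimates are computed by homotopy from a scaling of low ML degree. By Corollary~\ref{cor:random}, almost no graphical model has such a scaling.

\begin{example}
Fix $0<\alpha<\frac12$, and take $n$ binary variables with all interactions of order at most $\alpha n$. Then $\log d=h(\alpha)n+O(\log n)$, and the average face has size $\alpha n+O(1)$. Hence, for every $c$,
\[
\tfrac1d\log\mldeg(V^c)=\bigl(\tfrac12h(\alpha)-\alpha\log2\bigr)\,n+O(\log n).
\]
The coefficient of $n$ is positive, by strict concavity of $h$.
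\end{example}

\subsection{Ising models}

From now on all variables take values in $\{0,1\}$, and $G$ denotes a graph. Let $X_G$ have the integral basis $1$, $x_v$, $x_ux_v$, where $v$ runs over the vertices and $uv$ over the edges. This is the \emph{Ising model} of $G$. It is the graphical model of $G$ if $G$ has no triangle. Let $A_G\subset X_G$ be the space of affine functions.

\begin{lemma}\label{lem:cube}
The number $m(A_G,X_G)$ is at least the number of acyclic orientations of $G$.
\end{lemma}

\begin{proof}
For an acyclic orientation $O$, put $\omega_O=\sum_{u\to v}x_u(1-x_v)\ge0$. Its zero set $\Omega_O$ contains a maximal chain of the cube and determines $O$. The functions $\omega_O\in X_G$ differ from one another by linear functions. So for fixed $c$, $b$ and $\varepsilon\ne0$, the systems \eqref{eq:lik} for $A_G$ with scalings $c\varepsilon^{\omega_O}$ all impose the same equations on the same coset of $T_{A_G}$.

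At $\varepsilon=0$, the system for $O$ becomes the system for $A_G|_{\Omega_O}$. This space has the same dimension as $A_G$ and separates points. By Corollary~\ref{cor:one}, there is a regular solution for generic $b$. It persists for small $\varepsilon$, and the corresponding point $(c_x\varepsilon^{\omega_O(x)}\theta^{g(x)})_x$ of the coset tends to a vector with support $\Omega_O$. Different orientations therefore give different regular solutions.
\end{proof}

We recall from \cite{GKKS93} that $G$ has at least $\prod_v\frac{\deg(v)+1}{e}$ acyclic orientations. Indeed, add the vertices in some order. A vertex with $j$ earlier neighbors extends each acyclic orientation in at least $j+1$ ways. In a random order $j$ is uniform on $\{0,\dots,\deg(v)\}$, and averaging the logarithm gives the bound.

\begin{proposition}\label{prop:ising}
Let $G$ have $n$ vertices and $f$ edges. For every integer $t\ge3$ and every $c$, the Ising model of $G$ has $\mldeg(V^c)\ge(t/e)^{f-tn}$.
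\end{proposition}

\begin{proof}
Write $m(G)=m(X_G,X_G)\ge1$ and use induction on $n$. We may assume $f>0$.

Suppose the ends of some edge $uv$ have fewer than $t$ common neighbors. Lemma~\ref{lem:degen} with $\omega=(x_u-x_v)^2$, together with Corollary~\ref{cor:one}, gives $m(G)\ge m(G/uv)$. The simple graph $G/uv$ has at least $f-t$ edges, so we are done by induction.

Otherwise choose a non-isolated vertex $v$, and let $G'$ be the graph induced on its neighbors. It has minimum degree at least $t$. Apply Lemma~\ref{lem:degen} with $\omega=x_v$. The first factor is $m(G-v)$. The second is $m(X',X_{G-v})$, where $X'$ consists of the affine functions of the neighbors of $v$. Apply the lemma again to this factor, with $\omega$ the sum of the remaining variables. This bounds it below by $m(A_{G'},X_{G'})$, which is at least $(t/e)^{\deg(v)}$ by Lemma~\ref{lem:cube}. Thus $m(G)\ge m(G-v)(t/e)^{\deg(v)}$, which completes the induction.
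\end{proof}

Fix $\delta>0$ and take $t=\lfloor f/(2n)\rfloor$. Together with the upper bound in Theorem~\ref{thm:main}, the proposition shows that every Ising model with $f\ge n^{1+\delta}$ and $n$ large has ML degree $d^{\Theta(d)}$.

\section{Interactions of Fixed Order}\label{sec:order}

It remains to prove Theorem~\ref{thm:order}. Let $X_{k,n}$ be the space of polynomial functions of degree at most $k$ on $\{0,1\}^n$. The monomials $x_\sigma$ with $|\sigma|\le k$ form an integral basis. Put
\[
m_1(n)=m(X_{1,n},X_{2,n}),\qquad m_k(n)=m(X_{k,n},X_{k,n})\quad(k\ge2).
\]
Lemma~\ref{lem:cube} for the complete graph gives $m_1(n)\ge n!$. Each further order of interaction will contribute a factor of about $\sqrt n$ per parameter, coming from the determinant of a Hadamard matrix.

\begin{lemma}\label{lem:rec}
Let $\ell,s\ge1$, $\rho=\ell(2^s-1)$ and $R=\rho+2^s-1-s$. For $k\ge2$ and $j\ge1$,
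\[
m_k(j+R)\ \ge\ m_k(j)\cdot m_{k-1}(j)^{\rho}\cdot2^{(s/2-2)\rho\binom j{k-1}}.
\]
\end{lemma}

\begin{proof}
Name the last $R$ variables as follows: $x_{i,b}$ for $1\le i\le\ell$ and nonzero $b\in\bF_2^s$, and $z_b$ for $b$ of Hamming weight at least two. For each $b$ of the latter kind, fix a decomposition $b=b'+b''$ into nonzero vectors of smaller weight. Put $y_b=\sum_ix_{i,b}$ and
\[
q=\sum_{i<i'}\sum_{a,b}x_{i,a}x_{i',b}+\sum_{\mathrm{wt}(b)\ge2}\bigl(y_{b'}+y_{b''}-y_b-2z_b\bigr)^2.
\]
This is a nonnegative quadratic function on $\{0,1\}^R$. At a zero of $q$, at most one index $i$ has a nonzero variable $x_{i,b}$, the map $b\mapsto y_b$ is linear modulo $2$, and the $z_b$ are determined. So the zeros are the origin and $\rho$ further points. There is one for each $i$ and each nonzero $a\in\bF_2^s$, given by $x_{i,b}=(a\cdot b\bmod 2)$.

The values of the $x_{i,b}$ at these $\rho$ points form a block diagonal matrix with $\ell$ blocks $(a\cdot b\bmod2)_{a,b\ne0}$. Each block is $-\frac12$ times the matrix $M_v$ of Section~\ref{sec:prelim} for the group $\bF_2^s$. So the whole determinant has absolute value at least $2^{(s/2-1)\rho}$. On these points $2z_b$ is an integer combination of the variables $x_{i,a}$. Hence the value vectors of all $R$ variables span a lattice $\Lambda\subset\bZ^\rho$ of finite index at least $2^{(s/2-2)\rho}$.

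Let $\omega$ be $2^Rq$ plus the integer whose binary digits are the last $R$ variables. Its level sets are the sets $\{0,1\}^j\times\{w\}$. The first has $w=0$, and the next $\rho$ correspond to the other zeros $w_1,\dots,w_\rho$ of $q$. For each $\sigma\subset\{1,\dots,j\}$ with $|\sigma|\le k$, take an integral basis of $X_{k-|\sigma|,R}$ adapted to $\omega$ and multiply it by $x_\sigma$. Together these products form an adapted integral basis of $X_{k,j+R}$.

Now apply Lemma~\ref{lem:degen}. On every level set, $X_{k,j+R}$ restricts to $X_{k,j}$. The level $w=0$ contributes $m_k(j)$. The points $0,w_1,\dots,w_\rho$ are affinely independent. So the block at $w_t$ restricts to functions $\lambda_{\sigma,t}x_\sigma$, one for each $\sigma$ with $|\sigma|\le k-1$, where the $\lambda_{\sigma,t}$ are nonzero integers. This level contributes
\[
m(X_{k-1,j},X_{k,j})\prod_\sigma|\lambda_{\sigma,t}|\ \ge\ m_{k-1}(j)\prod_\sigma|\lambda_{\sigma,t}|.
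\]
For $|\sigma|=k-1$, the numbers $\lambda_{\sigma,1},\dots,\lambda_{\sigma,\rho}$ are the diagonal entries of a triangular basis of $\Lambda$. Their product is the index of $\Lambda$, up to sign. All remaining levels contribute at least $1$, by Corollary~\ref{cor:one}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
We have $d=\binom nk+O(n^{k-1})$, and $\deg(V)\le(Cnd)^{d/2}$ by Theorem~\ref{thm:main}. This gives the upper bound. By \eqref{eq:min}, it remains to show that
\begin{equation}\label{eq:mk}
\log m_k(n)\ \ge\ \frac{k+1}2\binom nk\log n-O(n^k\log\log n).
\end{equation}
We use induction on $k$. The case $k=1$ follows from $m_1(n)\ge n!$.

Let $k\ge2$ and let $n$ be large. Since $j^{k-1}\log(n/j)=O(n^{k-1})$, the induction hypothesis gives
\[
\log m_{k-1}(j)\ \ge\ \frac k2\binom j{k-1}\log n-O(n^{k-1}\log\log n)\qquad(1\le j\le n).
\]
Choose $\ell=\lceil\log n\rceil$ and $s=\lfloor\log_2(n/\ell^2)\rfloor$. Then $s\log2=\log n-O(\log\log n)$, $R=O(n/\log n)$, and $\rho\ge(1-1/\ell)R$. By Lemma~\ref{lem:rec},
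\[
\log m_k(j+R)-\log m_k(j)\ \ge\ R\left(\frac{k+1}2\binom j{k-1}\log n-O(n^{k-1}\log\log n)\right).
\]
Sum this over the positive values $j=n-R,\,n-2R,\dots$, and use $m_k\ge1$. There are at most $n/R$ terms, and $\sum_jR\binom j{k-1}=\binom nk-O(Rn^{k-1})$. This proves \eqref{eq:mk}.
\end{proof}

\begin{remark}
Theorem~\ref{thm:order} shows that the factor $n^{d/2}$ in the upper bound of Theorem~\ref{thm:main} is attained by the ML degree itself, up to $n^{o(d)}$. For the lower bound, the independence model forces $C\ge\frac12$. We do not know the best constant. Our results also leave open the exponential growth rate of the ML degree when $n$ is fixed and the numbers of states grow.
\end{remark}

\end{document}
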